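\documentclass[12pt]{iopart}

\usepackage{iopams}
\usepackage{amstext}

\def\Tr{\mbox{Tr}\,}
\def\vj{\mathbf{j}}
\def\vN{\mathbf{N}}
\def\vc{\mathbf{c}}
\def\vl{\boldsymbol{\lambda}}
\def\jsw{j_\text{sw}}

\begin{document}

\title[]{Limits to power and fluctuations in two-qubit heat engines: Sharp bounds, optimal protocols, and the size of the catalyst}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We optimise the two-qubit heat engine of Campisi, Pekola and Fazio over all sequences of unitary gates, all timings, and all finite catalysts. For any pair of heat currents we find the smallest rate at which the probability of observing them can decay in time. This sharpens the bound that follows from the heat engine fluctuation relation, and replaces the Carnot bound with the exact maximum power at each efficiency. The fast SWAP engine is shown to be optimal at its own efficiency, where it also saturates the fluctuation bound. At any other efficiency no finite catalyst reaches the optimum. With a catalyst of dimension $d$ the power generically falls short of its maximum by an amount proportional to $1/\ln^2 d$, and we determine the constant exactly.
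\end{abstract}

\maketitle

\section{Introduction}
Fluctuation relations constrain the statistics of heat and work in small driven systems, however far these are from equilibrium \cite{Esposito09,Campisi11}. For a machine working between two baths they imply the Carnot bound, and show that apparent violations of it are exponentially rare \cite{Sinitsyn11,Campisi14}. They contain no time scale, however. They cannot tell how much power a given device can deliver, nor how likely it is to deliver more by chance.

A standard setting for these questions is the engine studied by Campisi, Pekola and Fazio \cite{CPF}. It consists of two qubits, each permanently damped by one bath, from which work is extracted by fast two-qubit gates. Those authors used it to illustrate the heat engine fluctuation relation (HEFR). They found numerically that the SWAP is the best gate when the qubits thermalise fully between gates, and observed that the power grows, and then saturates, as the SWAP is repeated faster. In that regime the qubits are no longer thermal. They may be correlated or entangled, and one gate can prepare the ground for the next, so the optimisation of a single gate does not identify the best engine.

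The engine has been much studied since. The optimality of the SWAP under full thermalisation has been proved \cite{Biswas24}. Full and partial swaps have been analysed at finite time \cite{Molitor20,Sacchi21}, and fast cycles are known to be optimal for a single qubit with a modulated gap \cite{Erdman19}. Uncertainty relations bound the fluctuations in terms of the entropy produced by the particular protocol at hand \cite{Sacchi21,Gingrich16,Timpanaro19}, and general inequalities relate power and efficiency \cite{Shiraishi16}.

Closest to our work is the discovery by {\L}obejko, Biswas, Mazurek and Horodecki that a catalyst, namely an auxiliary system which takes part in the gates but touches no bath, lets the engine exceed the SWAP efficiency \cite{Biswas24,Lobejko24}. Those works assume full thermalisation, construct a family of catalytic permutations, and bound the work per cycle by a linear program. Ref. \cite{Lobejko25} carries the idea over to continuous operation and demonstrates a gain in power with a two-level catalyst. To our knowledge, the best that arbitrary gates and catalysts can do in finite time has not been determined, either for the power or for its fluctuations.

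Here we solve this problem. We obtain (a) the optimal exponential bound on the joint statistics of the two heats, Eq. (\ref{eq:HEFB}); (b) the exact set of attainable average currents, Eq. (\ref{eq:region}), and with it the maximum power at each efficiency; and (c) the exact asymptotic cost of using a catalyst of finite dimension, Eq. (\ref{eq:size}). Each bound is accompanied by protocols that attain it asymptotically. The results single out the SWAP: it is the only point of the optimal power-efficiency curve that a finite machine can reach.

\section{Modelling: Quantum jumps and arbitrary gates}
\label{sec:model}
We set $\hbar=k_B=1$. Qubit $i=1,2$ has spacing $\omega_i>0$ and lowering operator $\sigma_i$. Its bath, of inverse temperature $\beta_i$, excites it at rate $a_i>0$ and de-excites it at rate $b_i=a_ie^{\beta_i\omega_i}$. We assume $0<\beta_1<\beta_2$ and write $\Gamma_i=a_i+b_i$. The choice of Ref. \cite{CPF} is $a_i=\gamma/(e^{\beta_i\omega_i}-1)$.

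We add a catalyst with $d$ degenerate levels, $d=1$ being the original engine. A \emph{protocol} is any sequence of instantaneous unitaries on the $4d$-dimensional space, applied at any times. The gates may be drawn at random, but independently of the jumps, so there is no feedback. Between gates
\begin{eqnarray}
\dot\rho=-i[H(t),\rho]+\mathcal L_1^{\lambda_1}\rho+\mathcal L_2^{\lambda_2}\rho ,
\label{eq:ME}\\
\mathcal L_i^{\lambda}\rho=a_ie^{\lambda}\sigma_i^\dagger\rho\sigma_i+b_ie^{-\lambda}\sigma_i\rho\sigma_i^\dagger-\frac12\{a_i\sigma_i\sigma_i^\dagger+b_i\sigma_i^\dagger\sigma_i,\rho\}.
\end{eqnarray}
Our protocols use the bare Hamiltonian. Our bounds hold for any $H(t)$, so they also cover the continuous engines of Ref. \cite{Lobejko25}.

The physical evolution has $\lambda_i=0$. For real counting fields $\vl=(\lambda_1,\lambda_2)$ one has $\Tr\rho(t)=\langle e^{\vl\cdot\vN}\rangle$, where $N_i$ is the net number of quanta absorbed from bath $i$ up to time $t$ \cite{Esposito09}. The heats are $Q_i=\omega_iN_i$. The energy stored in the machine is bounded, hence in the long run the currents $\vj=\vN/t$ correspond to the power and efficiency
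\begin{eqnarray}
P=\omega_1j_1+\omega_2j_2,\qquad \eta=P/(\omega_1j_1).
\end{eqnarray}
The limit $t\to\infty$ is always taken at fixed $d$, so that the catalyst cannot serve as fuel.

The gates leave the spectrum of $\rho$ unchanged. As is customary under fast unitary control \cite{Malvetti23}, we therefore follow the eigenvalues $r_k$ of $\rho$, with eigenvectors $|k\rangle$. We may assume $\rho(0)>0$, since our inequalities extend to singular states by continuity. Then $\rho(t)>0$ at all times, because the no-jump evolution is invertible. Let $w^i_{kl}=|\langle l|\sigma_i^\dagger|k\rangle|^2$. For any function $f$,
\begin{eqnarray}
\fl \Tr f(\rho)=\sum_{kl}w^i_{kl}\,[f(r_k)+f(r_l)],
\label{eq:pair1}\\
\fl \Tr f(\rho)\mathcal L_i^\lambda\rho=\sum_{kl}w^i_{kl}\left\{a_ir_k[e^\lambda f(r_l)-f(r_k)]+b_ir_l[e^{-\lambda}f(r_k)-f(r_l)]\right\}.
\label{eq:pair2}
\end{eqnarray}
Both follow from $\sum_lw^i_{kl}=\langle k|\sigma_i\sigma_i^\dagger|k\rangle$, $\sum_kw^i_{kl}=\langle l|\sigma_i^\dagger\sigma_i|l\rangle$ and $\sigma_i\sigma_i^\dagger+\sigma_i^\dagger\sigma_i=1$. Thus, however entangled the state is, each bath acts on its spectrum as on a mixture of classical two-level systems. We derive our bounds for deterministic gates; they survive averaging over random ones. Throughout we use the notation
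\begin{eqnarray}
x(p)=\ln\frac{1-p}{p},\qquad [z]_+=\max(z,0).
\end{eqnarray}

\section{The Heat Engine Fluctuation Bound (HEFB)}
\label{sec:HEFB}
Imagine that the excited population of qubit $i$ were held at the value $p$. Absorptions and emissions would be Poisson processes with rates $k_+=a_i(1-p)$ and $k_-=b_ip$. Their difference has the familiar generating function and rate function \cite{Maes08}
\begin{eqnarray}
\fl g_i(\lambda,p)=k_+(e^\lambda-1)+k_-(e^{-\lambda}-1),\\
\fl I_i(j,p)=\sup_\lambda\,[\lambda j-g_i(\lambda,p)]=\sum_\pm\left[f_\pm\ln\frac{f_\pm}{k_\pm}-f_\pm+k_\pm\right],
\label{eq:Ii}
\end{eqnarray}
where $f_\pm>0$ solve $f_+-f_-=j$ and $f_+f_-=k_+k_-$. Define
\begin{eqnarray}
\fl I(\vj)=\inf_{0<p_1,p_2<1}\Big\{I_1(j_1,p_1)+I_2(j_2,p_2)+[\,j_1x(p_1)+j_2x(p_2)\,]_+\Big\}.
\label{eq:I}
\end{eqnarray}
Our first result is that, \emph{for every protocol, initial state, time $t$ and currents $\vj$,}
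\begin{eqnarray}
\text{Prob}(\vN=t\vj)\le 4d\,e^{-tI(\vj)}.
\label{eq:HEFB}
\end{eqnarray}
The exponent cannot be improved at any $\vj$. \emph{For every $\vj$ and $\epsilon>0$ there are a finite catalyst and a periodic protocol such that, at all multiples $t$ of the period,}
\begin{eqnarray}
\text{Prob}(|\vN/t-\vj|<\epsilon)\ge C\,e^{-t[I(\vj)+\epsilon]},
\label{eq:sharp}
\end{eqnarray}
\emph{with $C>0$ independent of $t$ for any initial state of full rank.} The two halves of the argument follow the pattern of the strong converse theorems of coding theory \cite{Arimoto73,Dueck79}.

\subsection{Derivation}
Fix $0<s<1$, put $\alpha=1/(1-s)$, and consider $\|\rho\|_\alpha=(\Tr\rho^\alpha)^{1/\alpha}$ for the solution of Eq. (\ref{eq:ME}). Neither the gates nor $H(t)$ change this norm. Insert $f(r)=r^{\alpha-1}$ in Eq. (\ref{eq:pair2}) and let $p_{kl}=r_l^\alpha/(r_k^\alpha+r_l^\alpha)$. Since $(r_k/r_l)^{\alpha-1}=e^{sx(p_{kl})}$, we obtain
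\begin{eqnarray}
\frac{d}{dt}\ln\|\rho\|_\alpha=\sum_i\sum_{kl}\frac{w^i_{kl}(r_k^\alpha+r_l^\alpha)}{\Tr\rho^\alpha}\;g_i\big(\lambda_i-sx(p_{kl}),p_{kl}\big).
\end{eqnarray}
By Eq. (\ref{eq:pair1}) the weights sum to one for each $i$, so each inner sum is at most the maximum over $p$ of
\begin{eqnarray}
\fl g_i(\lambda-sx(p),p)=a_ie^\lambda(1-p)^{1-s}p^s+b_ie^{-\lambda}p^{1-s}(1-p)^s-a_i(1-p)-b_ip ,
\label{eq:gs}
\end{eqnarray}
taken at $\lambda=\lambda_i$. Using $\|\rho(0)\|_\alpha\le1$ and H\"older's inequality $\Tr\rho\le(4d)^s\|\rho\|_\alpha$, we arrive at
\begin{eqnarray}
\langle e^{\vl\cdot\vN}\rangle\le(4d)^s\exp\Big[t\sum_i\max_{0\le p\le1}g_i(\lambda_i-sx(p),p)\Big].
\label{eq:MGF}
\end{eqnarray}
Markov's inequality now gives Eq. (\ref{eq:HEFB}) with the exponent
\begin{eqnarray}
\sup_{\vl,\,0<s<1}\ \min_{0\le p_1,p_2\le1}\ \sum_i\big[\lambda_ij_i-g_i(\lambda_i-sx(p_i),p_i)\big].
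\label{eq:dual}
\end{eqnarray}
By Eq. (\ref{eq:gs}) the sum is continuous, concave in $(\vl,s)$, and convex in $(p_1,p_2)$, which ranges over a compact convex set. Under these conditions supremum and minimum can be exchanged \cite{Sion58}. Inside the square, the supremum over $\vl$ is $\sum_i[I_i(j_i,p_i)+sj_ix(p_i)]$, and the supremum over $s$ produces the positive part in Eq. (\ref{eq:I}). The resulting function is convex, so its minimum on the closed square is its infimum on the open one. Hence the exponent (\ref{eq:dual}) equals $I(\vj)$.

\subsection{Saturation}
Choose $p_1,p_2$ within $\epsilon/2$ of the infimum in Eq. (\ref{eq:I}). We take as catalyst $n-1$ further pairs of qubits, in the spirit of the many-copy catalysts of Refs. \cite{Shiraishi21,Wilming21}. In each period, cyclic shifts put the $n$ pairs in contact with the baths one after the other, each for a time $\tau$. A permutation of the basis states then closes the period.

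Let $\mathcal A$ be the set of basis states with $\lfloor np_i\rfloor$ excitations among the $n$ qubits of kind $i$, for $i=1,2$. Let $\mathcal B$ be the set where these numbers are changed by $\lfloor n\tau f_+\rfloor-\lfloor n\tau f_-\rfloor$, with the $f_\pm$ of the respective kind. A period leading from $\mathcal A$ to $\mathcal B$ has $N_i=n\tau j_i+O(1)$. The qubits flip independently, with probabilities $a_i\tau+O(\tau^2)$ upwards and $b_i\tau+O(\tau^2)$ downwards. The probability $\Pi$ of reaching $\mathcal B$ is the same from every state of $\mathcal A$, and is at least that of exactly $\lfloor n\tau f_\pm\rfloor$ flips in each direction. Stirling's formula gives
\begin{eqnarray}
\ln\Pi\ge-n\tau\,[I_1(j_1,p_1)+I_2(j_2,p_2)+O(\tau)]+O(\ln n),\\
\ln(|\mathcal B|/|\mathcal A|)=n\tau\,[j_1x(p_1)+j_2x(p_2)+O(\tau)]+O(\ln n),
\end{eqnarray}
where we used that $x(p)$ is the derivative of the binary entropy.

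If $|\mathcal B|\le|\mathcal A|$, the closing permutation sends $\mathcal B$ into $\mathcal A$. Otherwise it sends $|\mathcal A|$ of the states of $\mathcal B$ onto $\mathcal A$. In the latter case a uniform distribution on $\mathcal A$ arrives uniformly on $\mathcal B$, by symmetry, and the part that returns is again uniform on $\mathcal A$. In both cases, starting from the uniform state on $\mathcal A$, each successive loop $\mathcal A\to\mathcal B\to\mathcal A$ is completed with probability $\Pi\min(1,|\mathcal A|/|\mathcal B|)$. Any state of full rank dominates a multiple $C$ of that uniform state. Taking first $\tau$ small and then $n$ large proves Eq. (\ref{eq:sharp}).

The last term of Eq. (\ref{eq:I}) thus has a simple meaning. It is the price of a history in which the baths keep raising the entropy of a machine that has no room to store it.

\subsection{Relation to the HEFR}
Detailed balance gives $g_i(\lambda,p)=g_i(\beta_i\omega_i-x(p)-\lambda,p)$, that is
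\begin{eqnarray}
I_i(j,p)+jx(p)=I_i(-j,p)+\beta_i\omega_ij .
\label{eq:localFR}
\end{eqnarray}
Since $[z]_+=z+[-z]_+$, the optimal exponent obeys the fluctuation symmetry
\begin{eqnarray}
I(\vj)=I(-\vj)+\beta_1\omega_1j_1+\beta_2\omega_2j_2 .
\label{eq:symmetry}
\end{eqnarray}
The HEFR of Ref. \cite{CPF} says that $\langle e^{\beta_1Q_1+\beta_2Q_2}\rangle$ stays bounded in time. It yields Eq. (\ref{eq:HEFB}), up to the prefactor, with the exponent $[\beta_1\omega_1j_1+\beta_2\omega_2j_2]_+$. By Eq. (\ref{eq:symmetry}), our exponent exceeds this one by $\min[I(\vj),I(-\vj)]$. We shall see that this is positive unless $\vj$ or $-\vj$ lies in a certain compact region $\mathcal R$. For example, it is positive for all histories with Carnot efficiency and nonzero power, for which the HEFR exponent vanishes.

\section{Optimal two-qubit engine at finite power}
\label{sec:optimal}
\subsection{Operation}
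A qubit of population $p$ draws the average current $j=a_i-\Gamma_ip$, and its bath changes its entropy at the rate $jx(p)$. As a function of $j$ this rate is
\begin{eqnarray}
S_i(j)=j\ln\frac{b_i+j}{a_i-j},\qquad -b_i<j<a_i .
\end{eqnarray}
It tends to $+\infty$ at both ends of the interval, and we set $S_i=+\infty$ elsewhere. It is strictly convex:
\begin{eqnarray}
S_i''(j)=\frac1{b_i+j}+\frac1{a_i-j}+\frac{b_i}{(b_i+j)^2}+\frac{a_i}{(a_i-j)^2}\ge\frac5{\Gamma_i}.
\label{eq:convex}
\end{eqnarray}
Let $\mathcal R_d$ be the set of limit points of $\langle\vN\rangle/t$, as $t\to\infty$, along arbitrary sequences of protocols and initial states with catalyst dimension $d$. These sets are closed and grow with $d$. Our second result is that \emph{the closure of their union is the compact, strictly convex region}
\begin{eqnarray}
\mathcal R=\{\vj:\ S(\vj)\equiv S_1(j_1)+S_2(j_2)\le0\}.
\label{eq:region}
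\end{eqnarray}

The explanation is as follows. For the physical state, let $\mathbb E_i$ denote the average over pairs $(k,l)$ with the normalised weights $w^i_{kl}(r_k+r_l)$. To each pair we attach the variables
\begin{eqnarray}
u=-\ln r_k,\quad p=\frac{r_l}{r_k+r_l},\quad x=x(p),\quad j=a_i-\Gamma_ip ,
\end{eqnarray}
so that $-\ln r_l=u+x$. Eqs. (\ref{eq:pair1}) and (\ref{eq:pair2}) give $d\langle N_i\rangle/dt=\mathbb E_i[j]$ and
\begin{eqnarray}
\frac d{dt}\Tr\phi(\rho)=\sum_i\mathbb E_i\big[\,j\,\{\psi(u+x)-\psi(u)\}\big],
\label{eq:flow}\\
\sum_kr_k\,\chi(-\ln r_k)=\mathbb E_i\big[(1-p)\chi(u)+p\chi(u+x)\big],
\label{eq:marginal}
\end{eqnarray}
for any $\chi$ and any $\phi$ smooth on $r>0$, with $\psi(u)=\phi'(e^{-u})$. For $\phi=-r\ln r$, Eq. (\ref{eq:flow}) says that the von Neumann entropy changes at the rate $\sum_i\mathbb E_i[S_i(j)]$. This entropy lies between $0$ and $\ln4d$. Jensen's inequality, applied over pairs and over time, therefore gives
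\begin{eqnarray}
S(\langle\vN\rangle/t)\le\frac{\ln4d}{t},
\label{eq:finite-t}
\end{eqnarray}
hence $\mathcal R_d\subset\mathcal R$. Conversely, the protocols of Sec. \ref{sec:catalyst} approach every boundary point of $\mathcal R$. Since $\mathcal R$ is convex and contains the origin, all its other points are approached by running those protocols for a fraction of the time only.

The region $\mathcal R$ is also the set where $I$ vanishes. Indeed $I_i(j_i,p_i)$ tends to zero only if $a_i-\Gamma_ip_i\to j_i$, and vanishes at equality, while the last term of Eq. (\ref{eq:I}) then becomes $[S(\vj)]_+$. The boundary $S=0$ describes endoreversible operation in the sense of Curzon and Ahlborn \cite{Curzon75}, which is here derived rather than assumed. Its tangent at the origin is the Carnot line $\beta_1\omega_1j_1+\beta_2\omega_2j_2=0$.

\subsection{Efficiency}
By this tangent bound, $P>0$ requires $j_1>0>j_2$. Intersecting $S=0$ with a ray of fixed efficiency $0<\eta<\eta_C=1-\beta_1/\beta_2$, we find that the supremum $P(\eta)$ of the power over all protocols and catalysts solves
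\begin{eqnarray}
\frac1{\omega_1}\ln\frac{b_1\omega_1\eta+P}{a_1\omega_1\eta-P}=\frac{1-\eta}{\omega_2}\ln\frac{b_2\omega_2\eta-(1-\eta)P}{a_2\omega_2\eta+(1-\eta)P}.
\label{eq:frontier}
\end{eqnarray}
The left side increases from $\beta_1$ and the right side decreases from $(1-\eta)\beta_2$, so there is exactly one positive solution. This holds for any spacings, including $\omega_1=\omega_2$, where the SWAP delivers nothing. Close to the Carnot point,
\begin{eqnarray}
P(\eta)\simeq\frac{\beta_2\,\eta_C(\eta_C-\eta)}{R_1+(1-\eta_C)^2R_2},\qquad R_i=\frac{\Gamma_i}{a_ib_i\omega_i^2}.
\end{eqnarray}
This has the form of the trade-off of Ref. \cite{Shiraishi16}, with the best possible slope for the device.

Now let a SWAP be applied at intervals $\tau$, with no catalyst. Each of the two populations relaxes alternately towards $a_1/\Gamma_1$ and $a_2/\Gamma_2$. The periodic solution carries the currents (cf. Refs. \cite{Sacchi21,Erdman19})
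\begin{eqnarray}
\fl j_1=-j_2=\frac2\tau\,\frac{a_1/\Gamma_1-a_2/\Gamma_2}{\coth(\Gamma_1\tau/2)+\coth(\Gamma_2\tau/2)}\ \longrightarrow\ \jsw=\frac{a_1b_2-a_2b_1}{\Gamma_1+\Gamma_2}\quad(\tau\to0).
\label{eq:swap}
\end{eqnarray}
In the limit both qubits have the population $\bar p=(a_1+a_2)/(\Gamma_1+\Gamma_2)$, so that $S=\jsw x(\bar p)-\jsw x(\bar p)=0$. The fast SWAP lies on the boundary of $\mathcal R$. \emph{Whenever it works as a heat engine, no protocol and no catalyst delivers more power from the same two qubits at the efficiency $1-\omega_2/\omega_1$.} This is consistent with the catalytic gain at equal efficiency in Ref. \cite{Lobejko25}, which compares engines with different spacings.

\subsection{Maximum power}
The overall maximum $P_\text{max}$ is located at the unique point of $\mathcal R$ where
\begin{eqnarray}
S(\vj)=0,\qquad \omega_i=T^*S_i'(j_i),\quad i=1,2,
\label{eq:maxP}
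\end{eqnarray}
for some Lagrange multiplier $T^*>0$. The SWAP attains it only if $\omega_2/\omega_1=S_2'(-\jsw)/S_1'(\jsw)$. Its shortfall is easily bounded. On $\mathcal R$ we have $P\le\sum_i[\omega_ij_i-TS_i(j_i)]$ for every $T>0$. Expanding about the SWAP point, and using Eq. (\ref{eq:convex}),
\begin{eqnarray}
\fl P_\text{max}-P_\text{sw}\le\frac{\Gamma_1[\omega_1-TS_1'(\jsw)]^2+\Gamma_2[\omega_2-TS_2'(-\jsw)]^2}{10\,T},
\label{eq:certificate}
\end{eqnarray}
where $P_\text{sw}=(\omega_1-\omega_2)\jsw$.

For example, take the values $\beta_1=2/3$, $\beta_2=1$, $\omega_1=1$ of Ref. \cite{CPF}. For $\omega_2=5/6$, substitution gives $P_\text{sw}\simeq0.00845\gamma$, $S_1'\simeq0.815$ and $S_2'\simeq0.649$. Eq. (\ref{eq:certificate}) with $T=5/4$ then shows that no protocol gains as much as $3\%$. For $\omega_2=0.7$, also considered there, $P_\text{sw}\simeq0.0034\gamma$. The point $\vj=(0.036,-0.041)\gamma$ has $S_1\simeq0.0259\gamma$ and $S_2\simeq-0.0262\gamma$, so it lies in $\mathcal R$, and it delivers $0.0073\gamma$, more than twice as much.

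\section{Stochastic thermodynamics of the fast SWAP engine}
\label{sec:swap}
The SWAP is extremal beyond the average level. Let $I_\text{sw}(q)$ be the rate function of its current $q=N_1/t$ in the limit $\tau\to0$. We show that
\begin{eqnarray}
I_\text{sw}(q)=I(q,-q)\qquad\text{for all }q\ge|\jsw| .
\label{eq:swapLD}
\end{eqnarray}
On the exponential scale, then, no engine built on the same qubits is more likely to deliver a given above-average power at the SWAP efficiency.

First, for such $q$ the infimum in Eq. (\ref{eq:I}) can be restricted to $p_1=p_2$. By Eq. (\ref{eq:Ii}), $\partial_pI_i(j,p)=a_i(e^\lambda-1)+b_i(1-e^{-\lambda})$ at the optimal $\lambda$, which has the sign of $j-(a_i-\Gamma_ip)$. Since $a_i-\Gamma_i\bar p=\pm\jsw$, the function $I_i(q,p)$ increases for $p>\bar p$, and $I_i(-q,p)$ decreases for $p<\bar p$. For $p_1\ge p_2$ the function to be minimised is $I_1(q,p_1)+I_2(-q,p_2)$. For $p_1\le p_2$ it is $I_1(-q,p_1)+I_2(q,p_2)$ plus a constant, by Eq. (\ref{eq:localFR}). In both cases the larger population goes with $+q$ and the smaller with $-q$. Replacing both by the median of $p_1,p_2,\bar p$ therefore does not increase the function.

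Second, the SWAP engine consists of two independent bits that visit the baths in turn, and $|N_1+N_2|\le2$. Let $M_i(\lambda)$ be the $2\times2$ matrix by which $\mathcal L_i^\lambda$ acts on populations. The growth rate of $\langle e^{\lambda N_1}\rangle$ is $1/\tau$ times the logarithm of the largest eigenvalue of $e^{\tau M_2(0)}e^{\tau M_1(\lambda)}$. It is smooth in $\lambda$, so the rate function is its Legendre transform \cite{Touchette09}. As $\tau\to0$ it tends to the largest eigenvalue $\theta(\lambda)$ of $M_1(\lambda)+M_2(0)$. Symmetrising this matrix and using the Rayleigh principle with the vector $(\sqrt{1-p},\sqrt p)$ gives
\begin{eqnarray}
\fl \theta(\lambda)=\max_p\Big\{2\sqrt{p(1-p)(a_1e^\lambda+a_2)(b_1e^{-\lambda}+b_2)}-(a_1+a_2)(1-p)-(b_1+b_2)p\Big\}\nonumber\\
=\max_p\,\inf_\xi\,[g_1(\lambda+\xi,p)+g_2(\xi,p)]\nonumber\\
\ge\lambda q-\inf_p\,[I_1(q,p)+I_2(-q,p)],
\end{eqnarray}
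where the last step uses Eq. (\ref{eq:Ii}). Hence $I_\text{sw}(q)=\sup_\lambda[\lambda q-\theta(\lambda)]\le I(q,-q)$. The opposite inequality follows from Eqs. (\ref{eq:MGF}) and (\ref{eq:dual}), because the left side of Eq. (\ref{eq:MGF}) grows at the rate $\theta(\lambda_1-\lambda_2)$.

\section{Increasing the power: The size of the catalyst}
\label{sec:size}
We now ask how large a catalyst is needed to approach a boundary point $\vj^*$ of $\mathcal R$. Let $c_i=S_i'(j_i^*)$ be the outward normal there. It is nonzero, because the convex function $S$ takes negative values. We measure the shortfall by
\begin{eqnarray}
\varepsilon_d=\min_{\vj\in\mathcal R_d}\vc\cdot(\vj^*-\vj)\ge0 .
\end{eqnarray}
With $p=(a_i-j)/\Gamma_i$, define
\begin{eqnarray}
\fl \Lambda_i(j)=\frac12\,j\,(1-2p)\,x(p)^2,\qquad\Lambda(\vj)=\Lambda_1(j_1)+\Lambda_2(j_2),\qquad V=\sum_i\frac{c_i^2}{S_i''(j_i^*)},
\end{eqnarray}
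and let a star denote evaluation at $\vj^*$. Our third result is that \emph{at every boundary point}
\begin{eqnarray}
\lim_{d\to\infty}\varepsilon_d\,\ln^2d=\frac{2\pi^2\Lambda^{*2}}{V}.
\label{eq:size}
\end{eqnarray}
In particular, at the point (\ref{eq:maxP}), the largest power available with a catalyst of dimension $d$ is
\begin{eqnarray}
P_d=P_\text{max}-\frac{2\pi^2T^*\Lambda^{*2}/V+o(1)}{\ln^2d}.
\end{eqnarray}

On the heat engine branch $S_1^*=-S_2^*>0$, and both $x_i=x(p_i^*)$ are positive. Therefore
\begin{eqnarray}
\Lambda^*=\frac{S_1^*}2\left[x_1\tanh\frac{x_1}2-x_2\tanh\frac{x_2}2\right]
\end{eqnarray}
vanishes only if $x_1=x_2$, which is the SWAP point. Since $\varepsilon_d$ does not increase with $d$, at all other points it is positive for every $d$. \emph{No point of the curve (\ref{eq:frontier}), other than the SWAP point, belongs to any $\mathcal R_d$.}

The quantity $2\Lambda^*$ is the rate at which the baths change $\sum_ip_i(1-p_i)x(p_i)^2$, the variance of $-\ln\rho$ for two independent qubits. This variance is known to control finite-size irreversibility and to bound the dimension of catalysts in state conversion \cite{Korzekwa19,Boes22}. An inverse square logarithm also occurs in Landauer erasure with a finite reservoir. There Reeb and Wolf proved a lower bound \cite{Reeb14}, and Lipka-Bartosik and Perarnau-Llobet matched its scaling, though not its constant, using exponentially degenerate levels with a $\sin^2$ weight profile \cite{Lipka24}. Our catalyst has a spectrum of the same kind. For the engine, the two constants can be made to coincide.

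\subsection{Bound on the power}
The idea is to deform the entropy used in Eq. (\ref{eq:finite-t}). Fix $0<\kappa<\pi$, and $\delta>0$ such that $\kappa(1/2+\delta)<\pi/2$. Let $h_0(z)$ be a smooth function of compact support that equals $(2\Lambda^*\kappa/V)\tan[\kappa(z-1/2)]$ on $[0,1+\delta]$. Put $L=\ln4d$ and $h(u)=h_0(u/L)/L$. Then
\begin{eqnarray}
\Lambda^*h'-\frac V2h^2=\frac{2\Lambda^{*2}\kappa^2}{VL^2}\qquad\text{for }0\le u\le(1+\delta)L,
\label{eq:riccati}
\end{eqnarray}
and the left side is $O(L^{-2})$ elsewhere. In Eq. (\ref{eq:flow}) we take $\psi(u)=u+\int_0^uh$. The corresponding $\phi(r)=\int_0^r\psi(-\ln r')dr'$ is bounded on $[0,1]$. Introducing
\begin{eqnarray}
B_i(j)=S_i(j)-S_i^*-c_i(j-j_i^*)\ge\frac{5(j-j_i^*)^2}{2\Gamma_i},
\end{eqnarray}
and using $S_1^*+S_2^*=0$, we find
\begin{eqnarray}
\fl \frac d{dt}\big[\vc\cdot\langle\vN\rangle-\Tr\phi(\rho)\big]=\vc\cdot\vj^*+\sum_i\mathbb E_i[G_i],\qquad G_i=-B_i(j)-j\int_u^{u+x}h .
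\label{eq:G}
\end{eqnarray}
We claim that, uniformly in $u$ and $x$, and with $v=u+px$,
\begin{eqnarray}
\fl G_i\le\chi_i(v)+O(L^{-3}),\qquad\chi_i=-S_i^*h+\frac{c_i^2}{2S_i''(j_i^*)}h^2-\Lambda_i^*h' .
\label{eq:claim}
\end{eqnarray}

For large $|x|$ the function $B_i$ grows linearly in $|x|$, while the integral is $O(|x|/L)$. Thus, for large $L$, we have $G_i\le-1$ outside a fixed interval of $x$, and the claim holds there because $\chi_i=O(1/L)$. Inside that interval, expanding $h$ about $v$ gives
\begin{eqnarray}
G_i=-B_i(j)-h(v)S_i(j)-h'(v)\Lambda_i(j)+O(L^{-3}).
\end{eqnarray}
Put $y=j-j_i^*$ and maximise the explicit terms over $y$ at fixed $v$. The first is at most $-5y^2/2\Gamma_i$, and the other two vary by $O(|y|/L)$, so the maximum has $y=O(1/L)$. For such $y$ these terms equal
\begin{eqnarray}
-S_i^*h-\Lambda_i^*h'-\frac12S_i''(j_i^*)y^2-c_ihy+O(L^{-3}).
\end{eqnarray}
Completing the square proves Eq. (\ref{eq:claim}).

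Next, $\chi_i''=O(L^{-3})$ and $p(1-p)x^2$ is bounded, so that $\chi_i(v)=(1-p)\chi_i(u)+p\chi_i(u+x)+O(L^{-3})$. Eq. (\ref{eq:marginal}) then turns both averages $\mathbb E_i$ into one average over the spectrum:
\begin{eqnarray}
\sum_i\mathbb E_i[G_i]\le-\sum_kr_k\left[\Lambda^*h'-\frac V2h^2\right]_{u=-\ln r_k}+O(L^{-3}).
\end{eqnarray}
The dimension enters at this point. There are only $e^L$ eigenvalues, so those with $-\ln r_k>(1+\delta)L$ have total weight at most $e^{-\delta L}$. All others obey Eq. (\ref{eq:riccati}). Integrating Eq. (\ref{eq:G}) over a long time, we get $\varepsilon_d\ge2\Lambda^{*2}\kappa^2/(VL^2)+O(L^{-3})$. Letting $d\to\infty$ and then $\kappa\to\pi$ gives the lower bound in Eq. (\ref{eq:size}).

\subsection{Optimal catalyst}
\label{sec:catalyst}
We construct a diagonal state that draws nearly optimal currents, and that the gates can restore after each short relaxation. Here $L$ is a large parameter, to be related to $d$ at the end, and $\delta>0$ is fixed.

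\emph{Cells.} Each level of the catalyst defines a cell of four basis states, labelled by the excitations $e=(e_1,e_2)\in\{0,1\}^2$. In a cell of type $(z,\vj)$ we give them the probabilities $\exp(-z-y_e)$, where
\begin{eqnarray}
y_e=\sum_i(e_i-p_i)\,x(p_i),\qquad p_i=(a_i-j_i)/\Gamma_i .
\end{eqnarray}
We call $z+y_e$ the height of the state. The mass of the cell is $e^{-z}$ times the exponential of the two binary entropies, so it lies between $e^{-z}$ and $4e^{-z}$. Within the cell the qubits are independent and draw the currents $\vj$.

Let $\dot\pi_e$ be the rate at which the baths change the normalised distribution in the cell. Per unit mass, probability flows into the states of height above $u$ at the rate $K_\vj(u-z)$, where
\begin{eqnarray}
K_\vj(y)=\sum_{e:\ y_e>y}\dot\pi_e .
\end{eqnarray}
This is a step function of compact support, and $\int f'K_\vj\,dy=\sum_e\dot\pi_ef(y_e)$ for smooth $f$. Hence
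\begin{eqnarray}
\int K_\vj\,dy=S(\vj),\qquad\int yK_\vj\,dy=\Lambda(\vj),
\end{eqnarray}
and $E(\vj)=\frac12\int y^2K_\vj\,dy$ is smooth in $\vj$. We write $F(u)$ for the sum of these flows over all cells, weighted by their masses. Our aim is to make $F$ negative at every height.

\emph{Profile.} Let $\vj(\nu)$, $|\nu|\le\nu_0$, be a short segment through $\vj^*$ in the direction with components $c_i/S_i''(j_i^*)$, parametrised by $\nu=S(\vj)$. Along it
\begin{eqnarray}
\vc\cdot[\vj(\nu)-\vj^*]=\nu-\sum_iB_i=\nu-\frac{\nu^2}{2V}+O(|\nu|^3),
\label{eq:cost}
\end{eqnarray}
while $\Lambda=\Lambda^*+\Lambda'\nu+O(\nu^2)$ for some constant $\Lambda'$, and $E=E^*+O(\nu)$. Let $m_0=\varphi^6$ be a probability density, with $\varphi\ge0$ smooth and compactly supported in $(0,1)$. Put
\begin{eqnarray}
\fl m(z)=\frac{m_0(z/L)}L,\qquad\nu(z)=\frac{\Lambda^*m'-E_0m''}{m},\qquad E_0=E^*-\Lambda^*\Lambda',
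\end{eqnarray}
with $\nu=0$ where $m=0$. Since $|\nu|\le\text{const}/(L\varphi^2)$, we have $\int m|\nu|^n=O(L^{-n})$ for $n=1,2,3$. Moreover
\begin{eqnarray}
\int m\nu=0,\qquad\int m\nu^2=\frac{\Lambda^{*2}}{L^2}\int\frac{m_0'^2}{m_0}+O(L^{-3}).
\label{eq:moments}
\end{eqnarray}
Let $\tilde\nu=\nu$ where $|\nu|\le\nu_0$, and $\tilde\nu=0$ elsewhere. The bound on the third moment shows that $\int m|\nu-\tilde\nu|$ and $\int m|\nu^2-\tilde\nu^2|$ are $O(L^{-3})$.

Let $\zeta(y)=\zeta_0(y/L)/L$, where $\zeta_0$ is a smooth probability density supported in $(\delta,2\delta)$. We distribute unit mass over the types $(Z+Y,\vj(\tilde\nu(Z)))$, with $Z$ and $Y$ independent and of densities $m$ and $\zeta$. Then
\begin{eqnarray}
F(u)=\int dz\,m(z)\int dy\,K_{\vj(\tilde\nu(z))}(y)\,\zeta(u-z-y).
\end{eqnarray}
We expand $\zeta$ to second order in $y$. Its $n$-th derivative is $O(L^{-n-1})$, so that, with $*$ denoting convolution and uniformly in $u$,
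\begin{eqnarray}
F&=\zeta*(m\nu)-\zeta'*(\Lambda^*m+\Lambda'm\nu)+E^*\,\zeta''*m+O(L^{-4})\nonumber\\
&=\zeta*\big[m\nu-\Lambda^*m'-\Lambda'(m\nu)'+E^*m''\big]+O(L^{-4}).
\end{eqnarray}
By the choice of $\nu$ the square bracket equals $\Lambda'E_0m'''$. Hence $F=O(L^{-4})$.

\emph{Finite dimension.} Three small modifications turn this distribution into a state. First, we round $Z+Y$ and $\tilde\nu$ to a grid of mesh $L^{-4}$, which leaves $O(L^9)$ types. The rates $\dot\pi_e$ and the heights change by $O(L^{-4})$. Since $\zeta$ is bounded, only a mass $O(L^{-4})$ moves across any given height, and $F$ remains $O(L^{-4})$.

Second, we remove this residual flow. Choose $p_0$ with $\max_i(a_i/\Gamma_i)<p_0<1/2$. A cell with $p_1=p_2=p_0$ has $j_1,j_2<0$. Its function $K_\vj$ equals $(1-p_0)(j_1+j_2)$ and $p_0(j_1+j_2)$ on two adjacent intervals of length $x(p_0)$, and vanishes elsewhere. We tile an interval $[u_-,u_+)$ containing all the heights with the supports of $O(L)$ such types, giving each a mass equal to a large constant times $L^{-4}$. This adds a total mass $O(L^{-3})$ and makes $F\le-L^{-4}$ throughout $[u_-,u_+)$.

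Third, we realise each type by a whole number of cells. For large $L$ all types have $\delta L/2\le z\le(1+3\delta)L$. The lower limit makes single cells, and hence the rounding errors, exponentially small, so $F$ stays negative. The upper limit shows that at most $2e^{(1+3\delta)L}$ cells are used. Given $d$ we thus take $L=\ln(d/2)/(1+3\delta)$ and leave unused levels empty. Finally we normalise, which shifts all heights equally and preserves the sign of $F$. By Eqs. (\ref{eq:cost}) and (\ref{eq:moments}), the resulting state $r$ draws currents $\vj$ with
\begin{eqnarray}
\vc\cdot(\vj^*-\vj)=\frac{\Lambda^{*2}}{2VL^2}\int\frac{m_0'^2}{m_0}+O(L^{-3}).
\label{eq:achieved}
\end{eqnarray}

\emph{Gates.} Let $r(\tau)$ be the state after a short relaxation. Since $F<0$, every set consisting of all states up to a given height has at least as much probability in $r(\tau)$ as in $r$. The sum of the $n$ largest entries is concave in $n$ for $r(\tau)$, and for $r$ it is linear between the sizes of those sets. It is therefore at least as large for $r(\tau)$ as for $r$, at every $n$. In other words $r(\tau)$ majorises $r$, which by the theorems of Hardy, Littlewood and P\'olya and of Birkhoff means that $r$ is a convex combination of permutations of $r(\tau)$ \cite{Marshall11}.

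A randomly drawn permutation gate thus restores $r$, and the step can be repeated indefinitely. Each step absorbs on average $j_i(1-e^{-\Gamma_i\tau})/\Gamma_i$ quanta, so letting $\tau\to0$ shows that $\vj\in\mathcal R_d$. The randomness is inessential, since at least one sequence of gates gives a value of $\vc\cdot\langle\vN\rangle$ as large as the average.

Finally $\int m_0'^2/m_0=4\int[(\varphi^3)']^2$. Taking for $\varphi$ a smoothly cut off multiple of $(\sin\pi z)^{1/3}$ brings this arbitrarily close to $4\pi^2$. Letting $d\to\infty$ in Eq. (\ref{eq:achieved}), and then removing the cutoff and letting $\delta\to0$, completes the proof of Eq. (\ref{eq:size}).

\section{Remarks on solid state implementation}
The bounds (\ref{eq:HEFB}) and (\ref{eq:finite-t}) involve only the relaxation rates, the dimension of the machine and the photon counts $N_i$. They hold at any time and require no knowledge of the gates. They could therefore be tested with the calorimetric scheme proposed in Ref. \cite{CPF}.

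The SWAP optimum does not require very frequent pulses. Using $\coth y\le1/y+y/3$ in Eq. (\ref{eq:swap}), the power is at least $P_\text{sw}/(1+\Gamma_1\Gamma_2\tau^2/12)$. Pulses spaced by half the shorter relaxation time already give $48/49$ of the most that any protocol can deliver at that efficiency.

The other optimal protocols are limits of principle. They use large noiseless catalysts and collective gates, whose control cost we have not counted. Eq. (\ref{eq:size}) shows that the size cannot be avoided: a power deficit $\epsilon$ generically requires a number of auxiliary qubits proportional to $\epsilon^{-1/2}$. As in Ref. \cite{CPF}, the model itself requires gates much shorter than $\tau$, and damping weak enough for the Lindblad equation to hold between them.

\section{Conclusions}
We have determined the limits of the two-qubit heat engine under arbitrary unitary control and with arbitrary finite catalysts. The bound implied by the fluctuation relation is replaced by one whose exponent is optimal for all values of the heat currents, and the Carnot bound by the exact power-efficiency curve. The fast SWAP lies on this curve and saturates the fluctuation bound above its mean current. Every other point needs a catalyst of unbounded size, with a shortfall whose leading term we have computed exactly. The exact optimum at a fixed small dimension away from the SWAP efficiency, including the case $d=1$, remains open, as does the effect of noise on the catalyst.

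\end{document}
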